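\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\RE}{\textup{Re\,}}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\GAP}{\textup{GAP}}

\title{A Short Proof of L\'evy's Lemma and\\ Canonical Typicality for GAP Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Teufel, Tumulka, and Vogel that Lipschitz functions on the unit sphere of a separable Hilbert space concentrate under the measure $\GAP(\rho)$, at a rate set by the largest eigenvalue of the density matrix $\rho$. The idea is to work with the distance to the cone over the exceptional set. This reduces the theorem, in three elementary steps, to a classical Gaussian inequality, whose proof we include. We also recover their exponential and polynomial bounds on canonical typicality. All three results are obtained in full generality and with better constants, and the last two with a better dependence on the dimension of the subsystem.
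\end{abstract}

\section{Introduction}

A small part of a large quantum system can look thermal even when the whole is in a pure state. Canonical typicality \cite{GM03,GLTZ06,PSW06} makes this precise: if $\psi$ is a uniformly random unit vector in a high-dimensional subspace of $\Hilbert_a\otimes\Hilbert_b$, then the reduced density matrix
\begin{equation}
\rho_a^\psi:=\tr_b\pr{\psi}
\end{equation}
is very likely to be close to its average. Teufel, Tumulka, and Vogel \cite{TTV} extended this to the measure $\GAP(\rho)$ associated with an arbitrary density matrix $\rho$. They showed that $\rho_a^\psi\approx\tr_b\rho$ outside a set whose measure is exponentially small in $1/\|\rho\|$. Most of their work goes into a concentration inequality for Lipschitz functions, L\'evy's lemma for GAP measures.

In this paper, we prove both results by a much shorter argument. The measure $\GAP(\rho)$ is obtained from a Gaussian vector $X$ by weighting with $\|X\|^2$ and projecting to the sphere. Given a Lipschitz function $f$ on the sphere, let $K$ be the cone over the set where $f$ exceeds its mean by more than $\varepsilon$. One factor $\|X\|$ of the weight turns distances on the sphere into distances in Hilbert space, and it follows at once that the mean square distance of $X$ from $K$ is at least of order $\varepsilon^2$. A set that is far from a Gaussian vector on average has exponentially small probability. By the Cauchy--Schwarz inequality, the weight does not spoil this.

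The closest earlier work is \cite{TTV}, which contains the only other proof of this version of L\'evy's lemma that we know of. Like that proof, ours rests on the rotation argument of Maurey and Pisier \cite{Pis}, \cite[App.~V]{MS86} (see also \cite{BV}), but we need it only for the unweighted Gaussian measure. Estimating the measure of a set through the distance to it is a standard device \cite{Mau91,Led01}, and cones over subsets of a sphere occur in the proof of spherical concentration by Arias-de-Reyna, Ball, and Villa \cite{ABV}. Our contribution is the observation that these devices, combined with the GAP weight, make the remaining steps of \cite{TTV} unnecessary.

To get from L\'evy's lemma to canonical typicality, we follow Popescu, Short, and Winter \cite{PSW05,PSW06} in applying it to the trace distance itself. This requires a moment bound, which we derive directly. Moments of GAP measures were studied earlier by Reimann \cite{Rei08} and, by comparison with unnormalized random vectors, in \cite{McS25,MHHP26}.

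The paper proceeds as follows. Section~\ref{sec:motiback} describes the difficulty and fixes notation. Section~\ref{sec:results} states the results and compares them with those of \cite{TTV}. Section~\ref{sec:proofs} contains the proofs, which use only textbook analysis and probability, and Section~\ref{sec:concl} sums up.

\section{Motivation and Background}
\label{sec:motiback}

\subsection{Motivation}
\label{sec:moti}

Concentration does not pass automatically from Gaussian measures to GAP measures, because the weight $\|x\|^2$ is unbounded and the projection $x\mapsto x/\|x\|$ is not Lipschitz near the origin. The proof in \cite{TTV} deals with this in the following stages.
\begin{enumerate}
\item[(i)] A concentration inequality is proved for the weighted Gaussian measure.
\item[(ii)] The weighted measure of a ball around the origin is bounded by a Chernoff estimate.
\item[(iii)] The function $f$ is extended to Hilbert space with a cut-off inside that ball, and the Lipschitz constant of the extension is estimated in three cases.
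\item[(iv)] The resulting shift of the mean is estimated, and the error terms are merged by distinguishing ranges of $\varepsilon$.
\item[(v)] Infinite dimension is reached through a theorem on weak convergence of GAP measures \cite{Tum20}.
\end{enumerate}
The final inequality shows no trace of the ball or the cut-off, which suggests looking for a proof that respects scaling. This is the reason for using cones. In our proof, (ii), (iii), and (iv) disappear, (i) is replaced by its classical unweighted version, and (v) by Fatou's lemma.

\subsection{Mathematical Setup}

Hilbert spaces are complex and separable, and $\SSS(\Hilbert)$ is the unit sphere of $\Hilbert$ with its Borel $\sigma$-algebra. We write $\hat x:=x/\|x\|$ for $x\neq0$, and $\mu(h)$ for the integral of $h$ with respect to $\mu$.

\paragraph{GAP measure.}
Let $\rho=\sum_n p_n\pr{n}$ be a density matrix, with $(|n\rangle)_n$ an orthonormal basis. Take independent complex random variables $Z_n$ whose real and imaginary parts are independent centered Gaussians of variance $p_n/2$ (so $Z_n=0$ if $p_n=0$), and put
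\begin{equation}
X:=\sum_n Z_n|n\rangle .
\end{equation}
From $\EEE|Z_n|^2=p_n$ and $\EEE|Z_n|^4=2p_n^2$ we get
\begin{equation}\label{moments}
\EEE\|X\|^2=1,\qquad \EEE\|X\|^4=1+\tr\rho^2\le 2 .
\end{equation}
Almost surely, the series converges in $\Hilbert$ and $X\ne0$. The \emph{Gaussian adjusted projected} measure is the probability measure on $\SSS(\Hilbert)$ defined by
\begin{equation}\label{GAPdef}
\GAP(\rho)(h):=\EEE\bigl[\|X\|^2\,h(\hat X)\bigr]
\end{equation}
for bounded measurable $h$. It was introduced in \cite{JRW94} as the Scrooge measure; for its role in thermal equilibrium, see \cite{GLTZ06b,GLMTZ16}.

\paragraph{Lipschitz constants.}
On the sphere we use, as in \cite{TTV}, the metric $d(\psi,\phi)=\arccos\RE\langle\psi|\phi\rangle$. It satisfies
\begin{equation}\label{metrics}
\|\psi-\phi\|\le d(\psi,\phi)\le\tfrac{\pi}{2}\|\psi-\phi\| .
\end{equation}
For functions on all of $\Hilbert$, Lipschitz constants refer to the norm.

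\paragraph{Norms.}
The operator norm is $\|M\|$ and the trace norm is $\|M\|_{\tr}=\tr\sqrt{M^*M}$. Thus $\|\rho\|=\max_n p_n\geq\tr\rho^2$. Partial traces do not increase the trace norm, and a $k\times k$ matrix satisfies $\|M\|_{\tr}^2\le k\sum_{l,m}|M_{lm}|^2$.

\section{Main Results}
\label{sec:results}

\subsection{Statements}

The following are strengthened forms of Theorems 1, 2, and 3 of \cite{TTV}.

\begin{thm}[Canonical typicality, exponential bound]\label{thm:exp}
Suppose that $d_a=\dim\Hilbert_a$ is finite, $\Hilbert_b$ is separable, and $\rho$ is a density matrix on $\Hilbert=\Hilbert_a\otimes\Hilbert_b$. For $0<\delta<1$,
\begin{equation}\label{expbound}
\GAP(\rho)\Bigl\{\psi:\bigl\|\rho_a^\psi-\tr_b\rho\bigr\|_{\tr}\le 2d_a\sqrt{\tr\rho^2}+17\sqrt{\|\rho\|\ln(2/\delta)}\Bigr\}\ge1-\delta .
\end{equation}
\end{thm}

The heart of the matter is the concentration inequality behind it.

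\begin{thm}[L\'evy's lemma for GAP measures]\label{thm:levy}
Suppose that $\rho$ is a density matrix on a separable Hilbert space $\Hilbert$ and that $f:\SSS(\Hilbert)\to\RRR$ has Lipschitz constant $\eta>0$. Put $C=3/(2\pi^4)$. For all $\varepsilon\ge0$,
\begin{equation}\label{onesided}
\GAP(\rho)\bigl\{\psi: f(\psi)-\GAP(\rho)(f)>\varepsilon\bigr\}\le 2\exp\Bigl(-\frac{C\varepsilon^2}{\eta^2\|\rho\|}\Bigr)
\end{equation}
and
\begin{equation}\label{twosided}
\GAP(\rho)\bigl\{\psi: |f(\psi)-\GAP(\rho)(f)|>\varepsilon\bigr\}\le 4\exp\Bigl(-\frac{C\varepsilon^2}{\eta^2\|\rho\|}\Bigr).
\end{equation}
\end{thm}

The first term of the bound in \eqref{expbound} comes from a second-moment estimate, which gives the polynomial bound as a by-product.

\begin{thm}[Canonical typicality, polynomial bound]\label{thm:poly}
In the setting of Theorem~\ref{thm:exp}, the function $g(\psi):=\|\rho_a^\psi-\tr_b\rho\|_{\tr}$ satisfies
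\begin{equation}\label{second}
\GAP(\rho)(g^2)\le 4d_a^2\tr\rho^2 .
\end{equation}
Hence $\GAP(\rho)\bigl\{g\le 2d_a\sqrt{\tr\rho^2/\delta}\bigr\}\ge1-\delta$ for all $\delta>0$.
\end{thm}

\subsection{Discussion}

\begin{rmk}{\it The original statements follow.}
Theorem 2 of \cite{TTV} is \eqref{twosided} with $6$ in place of $4$ and $1/(288\pi^2)$ in place of $C$. Our $C$ is larger by the factor $432/\pi^2>43$.

Theorem 1 of \cite{TTV} is \eqref{expbound} with the error bound $48\pi d_a\sqrt{L\|\rho\|}$, where $L=\ln(12d_a^2/\delta)$; it is vacuous for $\delta\ge1$. For $\delta<1$ we have $L\ge\max\{1,\ln(2/\delta)\}$. Since $\tr\rho^2\le\|\rho\|$, our error bound is at most $19\,d_a\sqrt{L\|\rho\|}$.

Theorem 3 of \cite{TTV} has the larger error bound $\sqrt{28d_a^5\tr\rho^2/\delta}$ and the extra hypothesis $\|\rho\|<1/4$. The corollaries in \cite{TTV} on dynamical typicality and conditional wave functions are deduced there from Theorems 1 and 2, and those deductions apply unchanged.\hfill$\diamond$
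\end{rmk}

\begin{rmk}{\it The uniform case.}
If $\rho$ is the normalized projection to a subspace of dimension $d_R$, then $\GAP(\rho)$ is uniform on the unit sphere of that subspace, and the error bound in \eqref{expbound} becomes $\bigl(2d_a+17\sqrt{\ln(2/\delta)}\bigr)/\sqrt{d_R}$. As in \cite{PSW05,PSW06}, and unlike in \cite{TTV}, the term that depends on $\delta$ carries no factor $d_a$.\hfill$\diamond$
\end{rmk}

\section{Proofs}
\label{sec:proofs}

The main argument is in Section~\ref{sec:pflevy}. It does not use the two sections before it and can be read first.

\subsection{Proof of Theorem~\ref{thm:poly}}

Let $M:=\tr_b\pr{X}-\tr_b\rho$. Since $\tr M=\|X\|^2-1$, we have
\begin{align*}
\rho_a^{\hat X}-\tr_b\rho&=M-(\tr M)\,\rho_a^{\hat X},\\
\|X\|^2\bigl(\rho_a^{\hat X}-\tr_b\rho\bigr)&=M-(\tr M)\tr_b\rho .
\end{align*}
Both right-hand sides have trace norm at most $2\|M\|_{\tr}$. Multiplying the two bounds and using \eqref{GAPdef}, we get
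\begin{equation}\label{gM}
\GAP(\rho)(g^2)\le4\,\EEE\|M\|_{\tr}^2 .
\end{equation}

The random variables $\overline{Z_j}Z_k-p_j\delta_{jk}$ are pairwise orthogonal in $L^2$, by independence and phase invariance of the $Z_n$, and their squared norms are $p_jp_k\le(p_j^2+p_k^2)/2$. Expanding in the basis $(|n\rangle)_n$, with Fatou's lemma applied to the partial sums over $j,k\le N$, we obtain for any bounded operator $B$ that
\begin{equation}\label{wick}
\EEE\bigl|\langle X|B|X\rangle-\tr(\rho B)\bigr|^2\le\sum_{j,k}p_jp_k|\langle j|B|k\rangle|^2\le\tfrac12\tr\bigl[\rho^2(BB^*+B^*B)\bigr].
\end{equation}
In an orthonormal basis of $\Hilbert_a$, the entries of $M$ are $\langle X|B|X\rangle-\tr(\rho B)$ with $B$ running through the operators $|l\rangle_a\langle m|\otimes I_b$. Summed over $l$ and $m$, both $BB^*$ and $B^*B$ give $d_aI$. Therefore
\[
\EEE\|M\|_{\tr}^2\le d_a\sum_{l,m}\EEE|M_{lm}|^2\le d_a^2\tr\rho^2 .
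\]
With \eqref{gM}, this proves \eqref{second}. The last claim is Markov's inequality.\qed

\subsection{Proof of Theorem~\ref{thm:exp}}

The function $g$ has Lipschitz constant $2$, because
\[
|g(\psi)-g(\phi)|\le\bigl\|\pr{\psi}-\pr{\phi}\bigr\|_{\tr}\le2\|\psi-\phi\|\le 2d(\psi,\phi).
\]
By \eqref{second}, its mean is at most $2d_a\sqrt{\tr\rho^2}$. Apply \eqref{onesided} to $g$ with $\varepsilon=17\sqrt{\|\rho\|\ln(2/\delta)}$. Since $17^2C/4>1$, the right-hand side of \eqref{onesided} is at most $\delta$.\qed

\subsection{Proof of Theorem~\ref{thm:levy}}
\label{sec:pflevy}

We need one classical fact about Gaussian vectors. The statement and its proof are due to Maurey and Pisier \cite{Pis}.

\begin{lemma}\label{lem:gauss}
Let $Y$ be an independent copy of $X$, let $F:\Hilbert\to\RRR$ be $1$-Lipschitz, and let $s=3/(\pi^2\|\rho\|)$. Then
\begin{equation}
\EEE\, e^{s(F(X)-F(Y))^2}\le2 .
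\end{equation}
\end{lemma}

\begin{proof}
By Fatou's lemma, it suffices to prove this, with the same $s$, for $X$ and $Y$ truncated to their first $N$ coordinates. On $\CCC^N=\RRR^{2N}$, mollification writes $F$ as a limit of smooth $1$-Lipschitz functions. By Fatou's lemma again, we may take $F$ smooth with $\|\nabla F\|\le1$.

Put $X_\theta=X\sin\theta+Y\cos\theta$ and $X_\theta'=X\cos\theta-Y\sin\theta$. For each $\theta$, the pair $(X_\theta,X'_\theta)$ has the same distribution as $(X,Y)$, and
\[
F(X)-F(Y)=\int_0^{\pi/2}\RE\langle\nabla F(X_\theta)|X'_\theta\rangle\,d\theta .
\]
Jensen's inequality for the convex function $u\mapsto e^{su^2}$ thus gives
\[
\EEE\, e^{s(F(X)-F(Y))^2}\le\EEE\, e^{s\pi^2W^2/4},\qquad W:=\RE\langle\nabla F(X)|Y\rangle .
\]
Given $X$, the variable $W$ is a centered Gaussian of variance at most $\|\rho\|/2$. So the right-hand side is at most $\EEE\, e^{3\xi^2/8}=(1-\tfrac34)^{-1/2}=2$, where $\xi$ is a standard real Gaussian.
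\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
Write $\bar f=\GAP(\rho)(f)$ and $A=\{\phi\in\SSS(\Hilbert):f(\phi)>\bar f+\varepsilon\}$. We may assume that $A\neq\emptyset$. Consider the open cone over $A$ and the distance to it,
\[
K:=\{t\phi:t>0,\ \phi\in A\},\qquad F(x):=\inf_{y\in K}\|x-y\| .
\]
The function $F$ is $1$-Lipschitz and vanishes on $K$.

\emph{Step 1: On average, $X$ is far from $K$.} For $\psi\in\SSS(\Hilbert)$, $\phi\in A$, and $r,t>0$, the triangle inequality gives the familiar bound (cf.\ \cite{DW64})
\[
r\|\psi-\phi\|\le\|r\psi-t\phi\|+|t-r|\le2\|r\psi-t\phi\| .
\]
Together with \eqref{metrics}, it yields
\[
r\bigl(\bar f+\varepsilon-f(\psi)\bigr)\le r\bigl(f(\phi)-f(\psi)\bigr)\le\pi\eta\,\|r\psi-t\phi\| .
\]
Take the infimum over $t$ and $\phi$, insert $r\psi=X$, and multiply by $\|X\|$. By \eqref{GAPdef}, the Cauchy--Schwarz inequality, and \eqref{moments},
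\begin{equation}\label{step1}
\varepsilon=\EEE\bigl[\|X\|^2\bigl(\bar f+\varepsilon-f(\hat X)\bigr)\bigr]\le\pi\eta\,\EEE\bigl[\|X\|F(X)\bigr]\le\pi\eta\sqrt{\EEE[F(X)^2]} .
\end{equation}

\emph{Step 2: $K$ has small Gaussian measure.} Restrict the expectation in Lemma~\ref{lem:gauss} to the event $Y\in K$, on which $F(Y)=0$. By independence, Jensen's inequality, and \eqref{step1},
\begin{equation}\label{step2}
2\ge\PPP(Y\in K)\;\EEE\, e^{sF(X)^2}\ge\PPP(X\in K)\exp\Bigl(\frac{3\varepsilon^2}{\pi^4\eta^2\|\rho\|}\Bigr).
\end{equation}

\emph{Step 3: $A$ has small GAP measure.} By the Cauchy--Schwarz inequality, \eqref{moments}, and \eqref{step2},
\begin{equation}\label{step3}
\GAP(\rho)(A)=\EEE\bigl[\|X\|^2\,\mathbf{1}_K(X)\bigr]\le\sqrt{2\,\PPP(X\in K)}\le2\exp\Bigl(-\frac{3\varepsilon^2}{2\pi^4\eta^2\|\rho\|}\Bigr).
\end{equation}
This is \eqref{onesided}. Adding the same bound for $-f$ gives \eqref{twosided}.
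\end{proof}

\section{Summary and Conclusions}
\label{sec:concl}

L\'evy's lemma for GAP measures follows from ordinary Gaussian concentration through the three estimates \eqref{step1}--\eqref{step3}. The function $f$ never has to be extended beyond the sphere, since the Gaussian inequality is applied only to a distance function. No estimate near the origin is needed, since the weight $\|X\|^2$ absorbs the singularity of the radial projection. The mean needs no correction, since the average in \eqref{step1} is already the GAP average. One second-moment computation then yields canonical typicality for $\GAP(\rho)$ in both its exponential and its polynomial form.

\end{document}
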